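# Exact localized spectrum and multiple mobility rings of the non-Hermitian Su-Schrieffer-Heeger chain for every mosaic period

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localized states of a non-Hermitian Su-Schrieffer-Heeger (SSH) chain with a mosaic quasiperiodic potential are determined exactly, for every mosaic period, every phase and any complex background potential. Mobility rings are usually defined by the Lyapunov exponent, which does not decide whether a localized state exists. It is proved here that no normalizable eigenstate lies on or inside the rings. For Diophantine frequencies, the eigenvalues outside the rings are exactly the solutions of one quantization condition. Their eigenstates decay at an explicit rate and, apart from countably many strengths of the non-Hermiticity, are locally complete. For frequencies with exponentially good rational approximations, localization begins only on a larger curve, which is also found exactly. The rings are given in closed form and counted for all periods.

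## I. Introduction

Anderson localization [1] can occur through a sharp transition even in one dimension if the disorder is replaced by a quasiperiodic potential, as in the Aubry-André (AA) model [2]. Applying the potential only at regularly spaced sites gives the mosaic models, which have exact mobility edges [3,4]. In Hermitian chains, a positive Lyapunov exponent (LE) is not sufficient for localization. Eigenstates are absent when the frequency is too close to rational numbers [5], and for a dense set of phases [6].

A complex phase makes the potential non-Hermitian [7]. Avila's global theory [8] then gives the LE and the spectrum as a set [9–12], and the mobility edge becomes a mobility ring (MR) in the complex plane [13]. MRs and related curves have since been obtained for Lieb lattices [14] and for chains with competing localization channels [15]. Most recently, Jiang *et al.* counted the components of such curves in uniform mosaic chains and showed that they can enclose no spectrum [16].

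For the SSH chain, G.-Q. Li *et al.* derived the MRs for mosaic periods $\kappa=1,2$ and left $\kappa\ge3$ to numerical solution [17]. In these studies of MRs, localization is inferred from the LE and from finite-size numerics. Localized eigenstates for complex quasiperiodic potentials are known in the one-sided model $e^{ix}$ [18,19] (see also [20]) and at large coupling [21]. To our knowledge, they have not been constructed up to an MR.

In this article we construct them and show that there are no others. The approach extends Sarnak's Fourier method [18]. It uses the fact that the dual chain is uniformly hyperbolic at these energies, which belongs to the picture developed in Ref. [12]. Section II gives the spectrum and the MRs for all $\kappa$. Section III contains the main result, and Sec. IV counts the rings.

## II. Model and Lyapunov exponent for arbitrary mosaic period

We consider the model of Ref. [17] on the infinite chain. Let $a_j,b_j$ be the amplitudes on the two sites of cell $j$, and put $\varepsilon=E-\delta$. The equation $H\psi=E\psi$ reads

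$$
wb_{j-1}+vb_j=\varepsilon a_j,\qquad va_j+wa_{j+1}=(E-V_j)b_j. \tag{1}
$$

Here $V_j=2\lambda\cos(2\pi\alpha j+\theta+ih)$ if $\kappa$ divides $j$, and $V_j=\delta$ otherwise. We take $v,w,\lambda,h>0$, $\theta\in\mathbb R$, $\delta\in\mathbb C$ and $\alpha$ irrational. Note that $H^T=H$. An eigenstate always means a square-summable one.

The spectrum and the MRs are given in Eqs. (7) and (8) below. To derive them, let $T_n,U_n$ be the Chebyshev polynomials, with $U_{-1}=0$, and define

$$
s=\frac{\varepsilon^2-v^2-w^2}{2vw},\quad P=\frac{\varepsilon\,U_{\kappa-1}(s)}{vw},\quad \mu=\lambda P,\quad z=2T_\kappa(s)+\delta P. \tag{2}
$$

Eliminating $a_j$ gives $b_{j+1}+b_{j-1}=[2s-\varepsilon(V_j-\delta)/(vw)]b_j$. Across the unmodulated cells,

$$
b_{m\kappa\pm\kappa}=U_{\kappa-1}b_{m\kappa\pm1}-U_{\kappa-2}b_{m\kappa}.
$$

Adding these two relations shows that $u_m=b_{m\kappa}$ satisfies $K_\xi u=0$, with $\xi=e^{i\theta-h}$, $\omega=2\pi\kappa\alpha$ and

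$$
(K_\eta u)_m=zu_m-u_{m+1}-u_{m-1}-\mu(\eta_m+\eta_m^{-1})u_m,\qquad \eta_m=\eta e^{im\omega}. \tag{3}
$$

This is an AA equation with complex coupling. We call $m$ the quasicell index.

Let $X$ be the restriction of $H$ to the unmodulated sites. It consists of identical blocks of size $2\kappa-1$ with characteristic polynomial $(vw)^\kappa P$. For $P\ne0$, the Schur complement of $E-X$ is tridiagonal with off-diagonal entry $-1/P$, so it equals $K_\xi/P$. Hence $E-H$ is invertible exactly when $K_\xi$ is, and

$$
(E-H)^{-1}=(E-X)^{-1}+P\,JK_\xi^{-1}J^T. \tag{4}
$$

The map $J(E)$ fills in the unmodulated sites from $u$. It has finite range, is holomorphic in $E$, and maps solutions of Eq. (3) bijectively to solutions of Eq. (1).

The transfer matrices of Eq. (3) and of its Aubry dual are

$$
A(x)=\begin{pmatrix}z-2\mu\cos x&-1\\1&0\end{pmatrix},\qquad
\hat A(k)=\begin{pmatrix}(z-2\cos k)/\mu&-1\\1&0\end{pmatrix}. \tag{5}
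$$

Their arguments advance by $\omega$ at each step. Let $\gamma_y$ and $\hat\gamma_y$ be their LEs on the lines $\operatorname{Im}x=y$ and $\operatorname{Im}k=y$. The LE of the chain per quasicell is $\gamma_h$.

Such a product is uniformly hyperbolic (UH) if it has continuous invariant directions, stable and unstable, that contract and expand at a uniform exponential rate. We use three known facts about analytic $SL(2,\mathbb C)$ products with irrational frequency.

- **(F1)** The LE $\gamma$ is jointly continuous in the matrix and the frequency, including along rational approximants [22]. It is subharmonic in holomorphic parameters. For each $\nu>0$, all $n$-step products have norm at most $C_\nu e^{(\gamma+\nu)|n|}$ [23].
- **(F2)** The product is UH on a line exactly when its LE is positive and affine in $y$ near that line. The invariant directions are then holomorphic in the phase and the parameters, and the LE is harmonic in the parameters [8].
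- **(F3)** $K_\eta$ is invertible exactly when the product is UH [11,12]. This holds exactly when no $K_{\eta'}$ with $|\eta'|=|\eta|$ has a nonzero bounded solution [24].

For complex $z$ and $\mu\neq0$ we have

$$
\gamma_y=\max\{\gamma_0,\ \ln|\mu|+|y|\},\qquad \hat\gamma_y=\max\{\gamma_0,\ |y|\}-\ln|\mu|. \tag{6}
$$

To see this, replace $\omega$ by $2\pi p/q$ in lowest terms. By Chambers' formula [25] and Aubry duality, the traces over one period are $D-2\mu^q\cos qx$ and $\mu^{-q}(D-2\cos qk)$, with the same polynomial $D(z,\mu)$. These are algebraic identities, so they hold for complex parameters.

The spectral radius of an $SL(2,\mathbb C)$ matrix is within a factor 2 of $\max\{1,|\mathrm{tr}|\}$. By Jensen's formula, the geometric mean of the modulus of each trace is at least half its largest Fourier coefficient. Up to $O(1/q)$, the two LEs are therefore

$$
\tfrac1q\ln\max\{1,|D|,|\mu|^qe^{q|y|}\},\qquad \tfrac1q\ln\max\{|\mu|^q,|D|,e^{q|y|}\}-\ln|\mu|.
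$$

Letting $q\to\infty$ and using (F1) gives Eq. (6).

Now put $g(E)=\ln|\mu|+h$. By (F2) and (F3), $E$ belongs to the spectrum $\Sigma$ of $H$ exactly when $\gamma_h=0$ or $\gamma_y$ has a corner at $y=h$. Thus

$$
\Sigma=\{E:\ \gamma_0(E)=\max\{0,g(E)\}\}, \tag{7}
$$

and $\gamma_h=\max\{0,g\}$ on $\Sigma$. This is the complex-coupling version of the description in Refs. [9–12]. The MRs form the curve $g=0$, that is,

$$
\boxed{\ \lambda e^{h}\left|(E-\delta)\,U_{\kappa-1}\!\left(\frac{(E-\delta)^2-v^2-w^2}{2vw}\right)\right|=vw.\ } \tag{8}
$$

The zeros of $P$, where $g=-\infty$, also obey Eq. (7):

- If $s=\cos(\pi\ell/\kappa)$ with $1\le\ell<\kappa$, then $z=\pm2$ and $\gamma_0=0$. The choice $b_j=\sin(\pi\ell j/\kappa)$ gives a bounded solution, so $E\in\Sigma$.
- If $\varepsilon=0$ and $v=w$, the same holds with $b_j=0$ and $a_j=(-1)^j$.
- If $\varepsilon=0$ and $v\ne w$, then $|z|>2$ and $\gamma_0>0$. Equation (1) with any square-summable source can be solved uniquely, first for $b$ and then for $a$. So $E\notin\Sigma$.

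None of these energies is an eigenvalue. Indeed, Eq. (3) then has constant coefficients, which forces $u=0$. The state $\psi$ would thus be an eigenstate of the clean periodic chain, which has none.

## III. Localization transition and exact eigenstates

The frequency enters through

$$
\beta=\limsup_{n\to\infty}\frac{-\ln|e^{in\omega}-1|}{n}. \tag{9}
$$

For every Diophantine $\alpha$, including $(\sqrt5-1)/2$, one has $\beta=0$ for all $\kappa$.

For fixed $\mu\ne0$, let $\Omega_\mu$ be the set of $z$ with $\gamma_0(z,\mu)>\max\{0,\ln|\mu|\}$. It contains all large $z$. By the maximum principle it has no bounded component, so it is connected. By (F2), $\gamma_0$ is harmonic on it. Let $F(z,\mu)$ be the multivalued analytic function on $\Omega_\mu$ with $\operatorname{Re}F=\gamma_0$ and $F-\ln z\to0$ at infinity. Define

$$
\zeta(E)=\mu(E)\,e^{-F(z(E),\mu(E))}. \tag{10}
$$

This function depends on neither $\theta$ nor $h$. We show below that it is locally holomorphic and that its branches differ only by factors $e^{in\omega}$. By Eq. (7), the spectrum outside the MRs is the level set $|\zeta|=e^{-h}$.

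**Main result.** *The following statements hold for every $\kappa$, $\delta$ and $\theta$.*

**(a)** *$H$ has no eigenvalue on or inside the MRs ($g\le0$), and none with $g<\beta$.*

**(b)** *An energy with $g(E)>\beta$ is an eigenvalue if and only if $\zeta(E)$ is defined and*

$$
\boxed{\ \zeta(E)=e^{i(\theta+ih+n\omega)}\quad\text{for some }n\in\mathbb Z.\ } \tag{11}
$$

*Its eigenstate is unique up to a factor and obeys $|u_m|\le C_\nu e^{-(g-\beta-\nu)|m|}$ for every $\nu>0$. For $\beta=0$ the decay rate is exactly $g(E)$. These eigenvalues are dense in $\Sigma\cap\{g>\beta\}$.*

**(c)** *Let $E_*\in\Sigma$ satisfy $g(E_*)>\beta$ and $\zeta'(E_*)\ne0$. In a small disk $\mathcal D$ around $E_*$, with eigenpairs $(E_n,\psi_n)$,*

$$
(E-H)^{-1}=\sum_{E_n\in\mathcal D}\frac{1}{E-E_n}\,\frac{\psi_n\psi_n^T}{\psi_n^T\psi_n}+R(E),\qquad E\in\mathcal D\setminus\Sigma. \tag{12}
$$

*The sum converges strongly, and $R$ is holomorphic on all of $\mathcal D$. Except for countably many $h$, the condition $\zeta'\neq0$ holds at every point of $\Sigma\cap\{g>0\}$.*

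Statement (c) expresses local completeness: the localized states account for every singularity of the resolvent, and no continuous part remains. The proof has six steps.

### Step 1. Green function from one eigenstate

Let $\mu\neq0$, and let $\zeta$ be any number with $0<|\zeta|<1$. Suppose that $K_\zeta u=0$ for some nonzero $u\in\ell^2$. Then $\varphi(k)=\sum_mu_me^{imk}$ satisfies

$$
(z-2\cos k)\varphi(k)=\mu\,[\zeta\varphi(k+\omega)+\zeta^{-1}\varphi(k-\omega)]. \tag{13}
$$

As in the Hermitian duality [26], we use Eq. (13) at $k$ and at $-k$ to obtain

$$
\hat A(k)B(k)=B(k+\omega)\begin{pmatrix}\zeta&0\\0&\zeta^{-1}\end{pmatrix},\qquad
B(k)=\begin{pmatrix}\varphi(k)&\varphi(-k)\\ \zeta^{-1}\varphi(k-\omega)&\zeta\varphi(\omega-k)\end{pmatrix}. \tag{14}
$$

By ergodicity, both columns are nonzero almost everywhere and $d=\det B$ is constant. If $d=0$, the second column is $c(k)$ times the first, with $c$ finite and nonzero. Equation (14) then gives $c(k+\omega)=\zeta^2c(k)$. This is impossible, because the shift preserves the distribution of $|c|$. Hence $d\ne0$.

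Take $\eta$ with $|\eta|\ne|\zeta|^{\pm1}$, and define $(\tau f)(k)=\eta f(k+\omega)$, so that $\tau e^{ink}=\eta_ne^{ink}$. If a two-component function $f$ solves

$$
\hat Af-\tau f=(e^{ilk}/\mu,\ 0)^T,
$$

then the Fourier coefficients $G_{ml}$ of its first component solve $(K_\eta G)_{ml}=\delta_{ml}$. With $f=BY$, Eq. (14) turns this system into

$$
(\zeta-\tau)Y_1=\frac{\zeta\varphi(-k)e^{ilk}}{\mu d},\qquad (\zeta^{-1}-\tau)Y_2=-\frac{\zeta^{-1}\varphi(k)e^{ilk}}{\mu d}.
$$

Both equations are diagonal in the Fourier basis and have solutions in $L^2$. They give

$$
G_{ml}=\frac1{\mu d}\sum_n\left[\frac{u_{m-n}u_{l-n}}{1-\eta_n/\zeta}-\frac{u_{n-m}u_{n-l}}{1-\eta_n\zeta}\right]. \tag{15}
$$

Since $f\in L^1$, we have $G_{ml}\to0$ as $|m|\to\infty$.

### Step 2. Proof of (a)

Let $E$ be an eigenvalue, so that $\mu\ne0$. Apply Step 1 with $\zeta=\xi$ and any $|\eta|=1$. If $y$ is a bounded solution of $K_\eta y=0$, summation by parts gives

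$$
y_l=\sum_my_m(K_\eta G)_{ml}=0,
$$

because the boundary terms vanish. By (F3), $A$ is UH on the real line, so $\gamma_0>0$. Equation (7) then forces $g>0$.

Now suppose $0<g<\beta$. We use Gordon's argument in the sharp form of Ref. [5]. Choose $\beta'\in(g,\beta)$ and a sequence $q\to\infty$ with $|e^{iq\omega}-1|\le e^{-\beta'q}$. Let $M$ and $M_\pm$ be the $q$-step transfer matrices starting at $0$ and $\pm q$. Telescoping the products and using (F1) with small $\nu$ gives

$$
\|M_\pm-M\|=\|M_\pm^{-1}-M^{-1}\|\le Cq\,e^{(g+\nu-\beta')q}\to0.
$$

Put $\mathbf u_m=(u_m,u_{m-1})^T$, and apply the identity $M+M^{-1}=(\operatorname{tr}M)I$ to $\mathbf u_0$ and to $\mathbf u_q$:

$$
\mathbf u_q+\mathbf u_{-q}=(\operatorname{tr}M)\mathbf u_0+o(1),\qquad \mathbf u_{2q}+\mathbf u_0=(\operatorname{tr}M)\mathbf u_q+o(1).
$$

Since $\mathbf u_m\to0$ and $\mathbf u_0\neq0$, the first relation gives $\operatorname{tr}M\to0$. The second then gives $\mathbf u_0=0$, a contradiction.

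### Step 3. Construction of the eigenstates

Fix $(z,\mu)$ with $z\in\Omega_\mu$, and choose $0<r<\gamma_0$. Work in a small polydisk of parameters on which these conditions persist. By Eq. (6), $\hat\gamma_y=\gamma_0-\ln|\mu|$ is positive and constant for $|y|<r$. So $\hat A$ is UH on every line of this strip.

The stable direction is a holomorphic line bundle over the product of the polydisk and an annulus. This product is a Stein manifold with vanishing second cohomology, so the bundle is trivial. It therefore has a holomorphic, periodic, nonvanishing section $S$, and

$$
\hat A(k)S(k)=\rho(k)S(k+\omega).
$$

The mean of $\ln|\rho|$ on the line $\operatorname{Im}k=y$ is $-\hat\gamma_y$. It does not depend on $y$, so $\rho$ has winding number zero. We can thus write $\ln\rho=\sum_n\rho_ne^{ink}$, with $|\rho_n|\le C_\nu e^{-(r-\nu)|n|}$ locally uniformly in the parameters.

Set $\zeta=e^{\rho_0}$. It is holomorphic in $(z,\mu)$, and $|\zeta|=|\mu|e^{-\gamma_0}<1$. Any other section differs from $S$ by a factor $e^{ink+t(k)}$ with $t$ periodic. Such a change multiplies $\zeta$ by $e^{-in\omega}$.

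When $|z|\gg1+|\mu|$, we may take $S=(\rho,1)^T$, where $\rho$ is the small solution of

$$
\rho(k)=\frac{\mu}{z-2\cos k-\mu\rho(k+\omega)}.
$$

Then $\zeta=(\mu/z)(1+o(1))$. Thus $\zeta$ and $\mu e^{-F}$ have the same modulus, and their ratio tends to 1 at infinity. They therefore agree there. Continuation through the connected set $\Omega_\mu$ identifies $\zeta$ with Eq. (10), up to factors $e^{in\omega}$.

If $\gamma_0>\beta$, choose $r>\beta$. The series

$$
\chi(k)=\sum_{n\ne0}\frac{\rho_ne^{ink}}{e^{in\omega}-1} \tag{16}
$$

converges for $|\operatorname{Im}k|<r-\beta$. The vector $\Phi=e^{\chi}S$ satisfies $\hat A(k)\Phi(k)=\zeta\Phi(k+\omega)$, so its first component solves Eq. (13). The Fourier coefficients of this component give a nonzero solution of $K_\zeta u=0$ with

$$
|u_m|\le C_\nu e^{-(r-\beta-\nu)|m|}. \tag{17}
$$

The solution is holomorphic in the parameters, and the bound is locally uniform.

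### Step 4. The quantization condition

Let $E\in\Sigma$ with $g>\beta$. Then $\gamma_0=g$, and Step 3 applies. If $\zeta=\xi_n$, the shifted sequence $u_{m-n}$ is annihilated by $K_\xi$ and yields an eigenstate of $H$.

Conversely, let $\tilde\varphi\in L^2$ be the Fourier series of any $\ell^2$ solution of $K_\xi\tilde u=0$. With $\eta=\xi$, the vector $f=(\tilde\varphi,\tau^{-1}\tilde\varphi)^T$ satisfies $\hat Af=\tau f$. The matrix $B$ built from Step 3 is continuous and invertible. Hence $Y=B^{-1}f$ lies in $L^2$ and satisfies

$$
\tau Y_1=\zeta Y_1,\qquad \tau Y_2=\zeta^{-1}Y_2.
$$

The eigenvalues $\xi_n$ of $\tau$ are simple and have modulus less than 1. Therefore $Y_2=0$, and $Y_1\propto e^{ink}$ with $\xi_n=\zeta$. This proves Eq. (11) and the uniqueness.

The decay bound follows from Eq. (17) as $r\to g$. By (F1), $\|\mathbf u_m\|$ cannot decay at a rate greater than $\gamma_h=g$. So the rate is exact when $\beta=0$.

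### Step 5. Density of the eigenvalues

Suppose $|\zeta|=e^{-h}$ on an open set. Since $\ln|\zeta|$ is harmonic, the equality holds on a whole component $\mathcal C$ of the domain of $\zeta(E)$. This component lies in $\Sigma$, so it is bounded, and $g=\gamma_0>0$ on it.

On $\partial\mathcal C$, continuity gives $\gamma_0=g>\ln|\mu|$. These boundary points are outside the domain of $\zeta$, so $\gamma_0=g=0$ there. This contradicts the maximum principle for $g$.

Hence $\zeta$ is an open map near $\Sigma\cap\{g>0\}$, and this set consists of analytic arcs. The points $\xi_n$ are dense on the circle of radius $e^{-h}$, which completes (b). Moreover, the nonconstant branches of $\zeta$ have countably many critical points, and each lies on $\Sigma$ for only one $h$. This proves the last sentence of (c).

### Step 6. Completeness

Choose $\mathcal D$ so that Step 3 applies, and $\zeta$ is injective, on a neighborhood of its closure. Insert Eq. (15), with $\eta=\xi$, into Eq. (4). Since $|\xi_n\zeta|<e^{-h}$, the second sum is holomorphic on $\mathcal D$. Therefore

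$$
(E-H)^{-1}=\sum_n\frac{W_n(E)}{\zeta(E)-\xi_n}+\text{holomorphic},\qquad W_n=\frac{\zeta}{\lambda d}\,\psi^{(n)}\psi^{(n)T}, \tag{18}
$$

where $\psi^{(n)}$ is $J$ applied to the shifted sequence $u_{m-n}$. By Eq. (17), the entries of $W_n$ between quasicells $m$ and $l$ are bounded by $Ce^{-c(|m-n|+|l-n|)}$, uniformly in $n$ and $E$.

If $\xi_n\notin\zeta(\mathcal D)$, the denominator is uniformly bounded below on compact subsets of $\mathcal D$. Otherwise $\xi_n=\zeta(E_n)$ for exactly one $E_n\in\mathcal D$, and we subtract the simple pole at $E_n$. By Cauchy's estimate, the remainder obeys the same exponential bound.

By the Schur test, any family of matrices with this bound sums strongly to a bounded operator. So the remainders add up to a holomorphic $R(E)$, and the residues have the form $c_n\psi_n\psi_n^T$.

Finally, $H^T=H$ gives $\psi_l^T\psi_n=0$ for $l\ne n$. Applying the expansion to $\psi_n$ and letting $E\to E_n$ gives $c_n\psi_n^T\psi_n=1$. This proves Eq. (12). ∎

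### Consequences

For $\beta=0$, statements (a) and (b) classify every energy, including those on the rings. No phase has to be excluded, in contrast to the Hermitian case [6]. The reason is visible in Eq. (15). The second denominator describes the resonance of a state with its mirror image, and for $h>0$ it stays away from zero.

For $\beta>0$, any spectrum in the region $0<g<\beta$ has a positive LE but no eigenstate. The localization boundary is then Eq. (8) with $h$ replaced by $h-\beta$.

For real $\delta$, the quantization condition involves only the Hermitian chain. Let $N$ be the density of states per site at $h=0$. The Thouless formula [27] gives

$$
\gamma_0=2\kappa\int\ln|E-E'|\,dN(E')-\kappa\ln(vw).
$$

The domain of $\zeta(E)$ is now connected, since it omits only a compact subset of the real axis. Matching with $\zeta\sim\mu/z$ at infinity turns Eq. (11) into

$$
\lambda(vw)^\kappa P(E)\exp\left[-2\kappa\int\ln(E-E')\,dN(E')\right]=e^{i(\theta+ih+n\omega)}. \tag{19}
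$$

Thus the Hermitian density of states fixes every individual complex eigenvalue. By Eq. (7), the spectrum on and inside the MRs coincides with the Hermitian spectrum there. The MRs therefore meet $\Sigma$ in at most $2(2\kappa-1)$ points, all of them real.

Section III uses the SSH structure only through Eqs. (3) and (4). The same proof applies to the non-Hermitian AA model, where $z=E$ and $\mu=\lambda$, and to the uniform mosaic chain of Ref. [13].

## IV. Number of mobility rings for arbitrary period

Put $\Lambda=\lambda e^h$. For $\kappa=1$, Eq. (8) is the circle of Ref. [17]. For $\kappa=2$ and $\kappa=3$ it becomes

$$
\Lambda|\varepsilon|\,|\varepsilon^2-v^2-w^2|=v^2w^2,\qquad
\Lambda|\varepsilon|\,|(\varepsilon^2-v^2-w^2)^2-v^2w^2|=v^3w^3. \tag{20}
$$

With $\varepsilon=x+iy$, the first equation reproduces the $\kappa=2$ formula of Ref. [17] after two corrections. There, $e^{\lambda h}$ should read $\lambda e^h$, and $2(x^2+y^2)/v^4$ should read $2(x^2-y^2)/v^4$. The rings are not concentric circles.

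Let $n_R$ be the number of components of the interior $\Lambda|P|<1$, and let $v_0=\min\{v,w\}$. For all $\kappa$,

$$
n_R=2\kappa-1\quad(\Lambda\ge v_0),\qquad
\left|n_R-\frac{4\kappa}{\pi}\arcsin\frac{\Lambda}{v_0}\right|\le3\quad(\Lambda<v_0). \tag{21}
$$

The derivation is as follows. As a polynomial in $\varepsilon$, $P$ is odd and has $2\kappa-1$ simple real zeros. Its critical points form $\kappa-1$ symmetric pairs, with one point between each two consecutive zeros. Let $c_\ell$ be the value of $|P|$ at the $\ell$th pair, counted from the outside. The Riemann–Hurwitz count used in Ref. [16] gives the exact number

$$
n_R=2\kappa-1-2n_c,\qquad n_c=\#\{\ell:\Lambda c_\ell<1\}. \tag{22}
$$

For real $\varepsilon>0$ with $s=\cos\vartheta$ and $0<\vartheta<\pi$, we have

$$
|P|=Q(\vartheta)|\sin\kappa\vartheta|,\qquad Q(\vartheta)=\frac{\sqrt{v^2+w^2+2vw\cos\vartheta}}{vw\sin\vartheta}.
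$$

The $\ell$th interval between zeros contains the point $\vartheta_\ell=\pi(\ell+\frac12)/\kappa$, so $c_\ell\ge Q(\vartheta_\ell)$. The radicand equals $(v+w\cos\vartheta)^2+w^2\sin^2\vartheta$, and it is symmetric in $v$ and $w$. Hence $Q\ge1/v_0$, and $n_c=0$ when $\Lambda\ge v_0$.

For $\Lambda<v_0$, let $\vartheta_v=\arcsin(\Lambda/v)$ and $\vartheta_w=\arcsin(\Lambda/w)$. The inequality $\Lambda Q<1$ is equivalent to

$$
(\cos\vartheta+\sin\vartheta_v\sin\vartheta_w)^2<\cos^2\vartheta_v\cos^2\vartheta_w.
$$

It holds exactly on the interval $I=(\vartheta_v+\vartheta_w,\ \pi-|\vartheta_v-\vartheta_w|)$, whose length is $|I|=\pi-2\arcsin(\Lambda/v_0)$.

An index $\ell$ contributes to $n_c$ only if $\vartheta_\ell\in I$. It certainly contributes if $[\pi\ell/\kappa,\pi(\ell+1)/\kappa]\subset I$. Therefore

$$
\kappa|I|/\pi-2\le n_c\le\kappa|I|/\pi+1,
$$

and Eq. (21) follows. In particular, $v_0$ is the smallest threshold above which the maximal number of rings occurs for all periods.

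The number of rings is always odd. For $\kappa=2$ one finds $c_1=2(v^2+w^2)^{3/2}/(3\sqrt3\,v^2w^2)$. There are three rings if $\Lambda c_1>1$ and one if $\Lambda c_1<1$. The two rings reported in Ref. [17] for $w/v=1.9$ thus cannot be the whole curve.

Every ring that does not surround $E=\delta$ encloses one of the extended waves $b_j=\sin(\pi\ell j/\kappa)$ of Sec. II. The central ring can be empty. For $v\ne w$ and large $h$, it shrinks into a neighborhood of $E=\delta$ on which $\gamma_0>0$, and by Eq. (7) it then contains no spectrum.

## V. Conclusion

We have determined the localized states of the non-Hermitian mosaic SSH chain for every period and every phase. For Diophantine frequencies, the MRs of Eq. (8) are the exact boundary of the region that can contain eigenvalues. Outside them, Eq. (11) lists all the eigenvalues and Eq. (12) shows that the eigenstates are locally complete. For $\beta>0$ the boundary moves to $\lambda e^h|P|=e^\beta$, so the LE alone does not locate the transition. The number of rings is odd, and it equals $2\kappa-1$ once $\lambda e^h$ exceeds the weaker hopping.

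Two questions remain open. For $\beta>0$, we have not decided whether eigenvalues occur on the curve $g=\beta$ itself. Inside the rings, we have shown that the LE vanishes on the spectrum and that no eigenstate exists, but we have not constructed a complete set of Bloch waves.
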